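# Limits and gains of quantum fluctuation in Bayesian image restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum posterior marginal (MPM) estimate obtained from an Ising model in a transverse field, using neither replicas nor the static approximation. For the infinite range model with Gaussian parity checks, we prove that the quantum overlap stays strictly below the optimal thermal overlap in the thermodynamic limit. This holds at every noise level, every temperature including zero, and every nonzero transverse field. We also calculate the loss exactly to leading order in the coupling, both for this model and for lattice models. At that order, a ground state with universal parameters achieves more than 99.79% of the possible improvement, and a suitable transverse field always beats the maximum a posteriori (MAP) estimate.

## I. Introduction

A noisy binary image can be restored by reading the posterior distribution as the Gibbs distribution of an Ising model in random fields. The ground state gives the MAP estimate [1]. The signs of the local magnetizations give the MPM estimate [2], which has the smallest error per pixel when the temperature and couplings take their true, or Nishimori, values [3,4].

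Inoue [5], following a quantum optimization scheme of Tanaka and Horiguchi [6], proposed using the magnetizations of a model in a transverse field. He analyzed an infinite range model, with the parity checks of Nishimori and Wong [4], under the replica symmetric and static approximations. He also proved that the quantum overlap with the original image is at most the optimal thermal one. Without parity checks, his curves reach this optimum at nonzero transverse field.

With random interactions, the question of equality has been studied numerically. Using the same approximations, Otsubo *et al.* found that quantum decoding approaches the optimum for Sourlas codes [7] and falls short of it for multiuser detection [8]. In a related problem, Nishimura and Nishimori [9] found that a transverse field improves on the classical ground state but stays about 1% below the thermal peak. Rigorous variational formulas exist for classical estimators with wrong parameters [10,11]. We know of no proof of strictness in Inoue's inequality, or of a quantum gain over the MAP estimate, in the presence of parity checks.

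We prove the first at all noise levels and the second at weak coupling. As in the cavity method [12], we remove one spin and compare free energies. No assumption is made about the structure of the remaining system, so replica symmetry may be broken.

Section II defines the model and collects the basic estimates. Section III proves the strict inequality. Section IV calculates the loss at weak coupling, and Sec. V compares the quantum and MAP estimates. Section VI summarizes the results and their limitations.

## II. Basic idea and formulation

Let $\xi\in\{\pm1\}^N$ be the original image. Of its distribution we assume only

$$P_s(\xi_i=\pm1\mid \text{all other pixels})\ge p,\tag{1}$$

with $p>0$ independent of $N$. The infinite range ferromagnet of [5] satisfies this, as do lattice Ising models at positive temperature. We receive noisy pixels and noisy parity checks,

$$y_i=s\xi_i+\sqrt s\,\zeta_i,\qquad Y_{ij}=Y_{ji}=\frac{\lambda}{N}\xi_i\xi_j+\sqrt{\frac\lambda N}\,g_{ij},\tag{2}$$

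where $s>0$, and the $\zeta_i$ and $g_{ij}$ $(i<j)$ are independent standard Gaussians. The posterior is proportional to $P_s(\sigma)\exp(\sum_i y_i\sigma_i+\sum_{i<j}Y_{ij}\sigma_i\sigma_j)$.

With Pauli matrices $Z_i,X_i$, the decoder uses

$$H=-\sum_{i<j}(aY_{ij}+c_{ij})Z_iZ_j-\sum_i(y_i+x_i)Z_i-\Gamma\sum_iX_i .\tag{3}$$

Here $a$ is real and $\Gamma\ge0$. The nonrandom terms $c_{ij},x_i$ model the prior and obey $|x_i|+\sum_j|c_{ij}|\le\kappa$. We write $\langle\cdot\rangle$ for the Gibbs average at temperature $T$, with $T=0$ defined as a limit. The overlap is

$$M=\frac1N\sum_i\mathbb E\big[\xi_i\,\mathrm{sgn}\langle Z_i\rangle\big].\tag{4}$$

In the notation of [4,5], where $J_{ij}$ has mean $J_0\xi_i\xi_j/N$ and variance $J^2/N$, we have $s=\tau_0^2/\tau^2$, $\lambda=J_0^2/J^2$, $T=\beta_\tau/h$, $a=T\beta_J/\beta_r$ and $c_{ij}=T\beta_m/N$. Our $\Gamma$ is $T$ times the field used there.

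Let $M_B$ be the Bayes overlap, the largest overlap of any estimator. It is attained at the Nishimori point $(a,T,\Gamma)=(1,1,0)$ when the prior terms are the true ones. The MAP estimate has $T=\Gamma=0$. We ask two questions.

- Can any other choice of $(a,T,\Gamma)$ give $M_B-M\to0$ as $N\to\infty$?
- If not, how much does the quantum estimate lose, and does it lose less than the MAP estimate?

Our tool is

$$F(H)=T\ln\mathrm{Tr}\,e^{-H/T}=\max_\rho\,[-\mathrm{Tr}\,\rho H+TS(\rho)],$$

where $S$ is the von Neumann entropy. This function is convex and changes by at most the norm of a perturbation. It satisfies $\langle O\rangle_H\le F(H-O)-F(H)$.

**One spin coupled to the rest.** Let $G,O$ be Hermitian operators on one spin, and let $H',V$ be Hermitian operators on the others. Put $\mathcal F(o)=F(H'-oV)$. Then

$$F(G)+F(H')+\langle O\rangle_G\langle V\rangle_{H'}\le F(G+H'-OV)\le F\big(G-\mathcal F(O)\big).\tag{5}$$

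The lower bound comes from a product trial state. For the upper bound, take any state $\rho$, with one-spin marginal $\rho_1$, and measure that spin in an eigenbasis of $O$. Let outcome $o$ have probability $p_o$ and leave the other spins in the state $\rho_o$. A measurement cannot increase mutual information [13], so $S(\rho)\le S(\rho_1)+\sum_op_oS(\rho_o)$. The variational functional at $\rho$ is therefore at most

$$-\mathrm{Tr}\,\rho_1G+TS(\rho_1)+\sum_op_o\mathcal F(o)\le F(G-\mathcal F(O)).$$

Now isolate site $i$ by writing $H=H'-(b+V)Z_i-\Gamma X_i$, where $b$ is a number and $V$ is an affine function of the other $Z_j$. Define $\bar F$ and $\Delta$ by $\bar F\pm\Delta=F(H'\mp V)$. Let $\varphi(u)=T\ln[2\cosh(u/T)]$, which is $|u|$ at $T=0$. Then

$$\bar F+\varphi(b+\Delta)\le F(H)\le\bar F+\varphi\Big(\sqrt{(b+\Delta)^2+\Gamma^2}\Big).\tag{6}$$

The upper bound is (5) with $O=Z_i$. The left side is the value of $F$ when the transverse field at $i$ is switched off, and $F$ is even and convex in that field.

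As a function of $b$, $F(H)$ has a unique minimizer $-\theta$. For $T=\Gamma=0$ this follows from (6). Otherwise $F$ is convex, nonconstant and analytic in $b$, using the Perron–Frobenius theorem when $T=0$. By (6), its value at $b=-\Delta$ is below its value at any $b$ with $|b+\Delta|>\Gamma$. Hence

$$\mathrm{sgn}\langle Z_i\rangle=\mathrm{sgn}(b+\theta),\qquad|\theta-\Delta|\le\Gamma.\tag{7}$$

**Weak random fields.** Suppose the longitudinal field at each site $k$ of $H'$ contains a term $y_k$. Assume the $y_k$ are independent of each other and of everything else, with densities at most $\varrho$. Let

$$V=v_0+\sum_k\big(v_k+\nu g_k/\sqrt N\big)Z_k,\qquad |v_0|+\sum_k|v_k|\le v,$$

where the $g_k$ are standard Gaussians independent of $H'$. Then, at all temperatures,

$$\mathbb E\,|F(H'-V)-F(H')|\le v+|\nu|+\varrho\nu^2,\tag{8}$$

$$P(|\Delta|>v+t)\le2e^{-t^2/2\nu^2}.\tag{9}$$

To prove these, drop $v_0$ and the $v_k$ at the cost $v$. Then $\Delta$ is an odd, $|\nu|$-Lipschitz function of the $g_k$, and Gaussian concentration gives (9).

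The difference in (8) is at least $\langle V\rangle_{H'}$, which has mean zero and mean modulus at most $|\nu|$. It thus suffices to bound the mean of the difference by $\varrho\nu^2$. As a function of a single $y_k$, $F$ is convex with slope in $[-1,1]$, so

$$\int[F(y+t)+F(y-t)-2F(y)]\,dy\le2t^2 .$$

Adding the symmetric field $\nu g_k/\sqrt N$ therefore raises $\mathbb EF$ by at most $\varrho\nu^2/N$. Adding these fields one at a time gives (8).

## III. The infinite range model

**Result 1.** *Let $s,\lambda>0$ and $(a,T,\Gamma)\ne(1,1,0)$. There are $\delta>0$ and $N_0$ such that*

$$M\le M_B-\delta\qquad\text{for all }N\ge N_0.\tag{10}$$

*They depend only on $s,\lambda,p,\kappa,a,T,\Gamma$. They can be chosen uniformly when $(a,T,\Gamma)$ ranges over a compact subset of $\{T\ge0,\ \Gamma>0\}$.*

The reason is that a pixel received with a large value $B$ has the wrong sign with probability of order $e^{-2B}$, whereas the quantum decoder leaves an uncertainty of at least order $B^{-2}$. The decoder therefore weights the parity checks involving such pixels incorrectly. We turn this into an observable event on which its output can be improved.

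Fix a site $i$ and a large $B$, and put

$$A=\{j\ne i:\ B\le y_j\le B+1\},\qquad\mathcal G=(\xi,A).$$

In this section, $C$ denotes constants that depend only on the parameters listed in Result 1. Given $\mathcal G$, the $y_k$ are independent with densities at most $CB$. For $k\in A$, this holds because the density lives on a unit interval and has logarithmic derivative $O(B)$. Thus (8) applies conditionally, with $\varrho=CB$.

**The true pixels in $A$.** Let $D^*=1-|A|^{-1}\sum_{j\in A}\xi_j$. By (1) and comparison with independent coin tosses, each sign occupies a fraction at least $p/2$ of the image with probability tending to one. The densities of $y_j$ for $\xi_j=-1$ and $\xi_j=+1$ have ratio $e^{-2y_j}$. The law of large numbers then gives, with probability tending to one,

$$|A|\ge c_BN,\qquad e^{-2B}/C\le D^*\le Ce^{-2B},\tag{11}$$

for some $c_B>0$. We call $\mathcal G$ *typical* if (11) holds. This condition does not involve $\xi_i$.

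**The decoded pixels in $A$.** Let $H'$ be $H$ with site $i$ removed, and let $\mu=|A|^{-1}\sum_{j\in A}Z_j$. For $|\omega|\le|A|$ and $j\in A$, put

$$d=\mathbb E\big[1-\langle Z_j\rangle_{H'-\omega\mu}\,\big|\,\mathcal G\big].$$

We claim that, for large $B$,

$$\begin{aligned}
&d\le C/B&&\text{always},\\
&d\ge1/(CB^2)&&\text{if }\Gamma>0,\\
&e^{-2B/T}/C\le d\le Ce^{-2B/T}&&\text{if }\Gamma=0<T,\\
&d\le Ce^{-3B}&&\text{if }\Gamma=T=0.
\end{aligned}\tag{12}$$

Isolate site $j$, with $b=y_j\in[B,B+1]$, and call the remaining Hamiltonian $H''$. The corresponding $V$ has $v\le\kappa+1+|a|\lambda$ and $\nu=a\sqrt\lambda$. By convexity and (6),

$$\langle Z_j\rangle\ge\frac{F(b)-F(0)}b\ge1-\frac{2|\Delta|+\Gamma+T\ln2}{b}.$$

With (9), this gives the first line of (12). For $\Gamma=0$ we have $\langle Z_j\rangle=\tanh[(b+\Delta)/T]$, or its limit at $T=0$, so (9) also gives the last two lines.

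For the second line, let the subscript $0$ mean that the transverse field at $j$ alone is switched off. The resulting Gibbs state commutes with $Z_j$. Rotate spin $j$ in this state by an angle $\psi$ from the $z$ axis towards the $x$ axis. This preserves the entropy, so convexity and the variational principle give

$$\Gamma\langle X_j\rangle\ge F-F_0\ge\Gamma\sin\psi\,\langle Z_j\rangle_0-(1-\cos\psi)\,\langle(b+V)Z_j\rangle_0 .$$

The argument for the first line of (12) shows that $\langle Z_j\rangle_0$ has conditional mean at least $1/2$. Comparing $F_0$ with its value when $V$ is doubled gives

$$\langle VZ_j\rangle_0\le\max_\pm\,[F(H''\mp2V)-F(H''\mp V)].$$

By (8), the right side has conditional mean at most $CB$. Taking $\psi$ to be a small constant times $\Gamma/B$ yields $\mathbb E[\langle X_j\rangle\mid\mathcal G]\ge1/(CB)$. Finally, $\langle Z_j\rangle^2+\langle X_j\rangle^2\le1$ implies $1-\langle Z_j\rangle\ge\langle X_j\rangle^2/2$. Jensen's inequality completes the proof of (12).

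**An observable event.** Let $W=\sum_{j\in A}Y_{ij}$. For a real $\gamma$ and a large $\Lambda$, both independent of $N$, define

$$\mathcal E=\{\Lambda\le W\le\Lambda+1,\ \ -\gamma\Lambda\le y_i\le-\gamma\Lambda+1\}.$$

Given $\mathcal G$, the variables $y_i$, $W$ and $H'$ are independent. The sum $W$ is Gaussian, with variance $\lambda|A|/N$ and mean $\xi_i(1-D^*)\lambda|A|/N$. For typical $\mathcal G$ we thus have $P(\mathcal E\mid\mathcal G)\ge\pi_0$, where $\pi_0>0$ does not depend on $N$ or $i$.

Condition on the other pixels, $A$, $y_i$ and $W$. By (1), half the log-odds of $\xi_i$ on $\mathcal E$ is

$$y_i+W(1-D^*)+O(1)=\Lambda(1-D^*-\gamma)+O(1),\tag{13}$$

with an error bounded by $C$.

To find the decoder's output, isolate site $i$ with $b=y_i$. Let $W'$ be a conditionally independent copy of $W$, and put

$$Y'_{ij}=Y_{ij}+(W'-W)\mathbf 1_A(j)/|A|.$$

Given $\mathcal G$, the row $Y'$ has the law of the original row and is independent of $(y_i,W,H')$. Let $V'$ be $V$ with $Y'$ in place of $Y$. On $\mathcal E$,

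$$\|V-V'-a\Lambda\mu\|\le|a|(1+|W'|).$$

We remove $V'$ by applying (8) to $H'\mp a\Lambda\mu$. What remains of $\Delta$ is

$$\tfrac12[F(H'-a\Lambda\mu)-F(H'+a\Lambda\mu)]=a\Lambda(1-D),$$

where

$$D=\frac12\int_{-1}^1\big(1-\langle\mu\rangle_{H'-ta\Lambda\mu}\big)\,dt\in[0,2].$$

By (7), the output on $\mathcal E$ is therefore the sign of

$$y_i+\theta=\Lambda\,[a(1-D)-\gamma]+\mathcal R,\qquad\mathbb E\big[|\mathcal R|\,\big|\,\mathcal G,\mathcal E\big]\le CB.\tag{14}$$

Given $\mathcal G$, $D$ is independent of $\mathcal E$. Its conditional mean obeys the bounds (12) once $N$ is so large that $|a\Lambda|\le|A|$.

**Making (13) and (14) disagree.** We choose $B$, $\gamma$, a number $\alpha>0$ and a sign $\sigma_*$, all independent of $\Lambda$, such that for typical $\mathcal G$ and large $N$,

$$\sigma_*(1-D^*-\gamma)\ge\alpha,\qquad P\big(\sigma_*[a(1-D)-\gamma]\le-\alpha\,\big|\,\mathcal G\big)\ge\alpha.\tag{15}$$

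There are three cases.

1. *$a\ne1$.* Take $\gamma=(1+a)/2$ and $\sigma_*=\mathrm{sgn}(1-a)$. Choose $B$ so large that $D^*\le|1-a|/4$ and $\mathbb E[\,|a|D\mid\mathcal G]\le|1-a|/8$. Markov's inequality gives (15) with $\alpha=\min(|1-a|/4,\,1/2)$.

2. *$a=1$, and $\Gamma>0$ or $T>1$.* For large $B$, the lower bound $d_-$ in (12) exceeds $8D^*$. Since $D\le2$, we have $P(D\ge d_-/2\mid\mathcal G)\ge d_-/4$. Take $\gamma=1-d_-/4$, $\sigma_*=+1$ and $\alpha=d_-/8$. The same choice works whenever $|a-1|\le d_-/8$.

3. *$a=1$, $\Gamma=0$ and $T<1$.* For large $B$, the lower bound $D_-$ on $D^*$ in (11) exceeds eight times the upper bound in (12). Hence $P(D\le D_-/4\mid\mathcal G)\ge1/2$. Take $\gamma=1-D_-/2$, $\sigma_*=-1$ and $\alpha=D_-/4$.

Now fix $\Lambda$ so large that two conditions hold. In (14), the conditional probability of $|\mathcal R|\ge\alpha\Lambda$ is at most $\alpha/2$. In (13), the conditional probability of $\xi_i=-\sigma_*$ is at most $\alpha/8$.

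Let $\mathcal E_t$ be the part of $\mathcal E$ on which $\mathcal G$ is typical. Then

$$P(\text{output}=-\sigma_*,\,\mathcal E_t)\ge\frac\alpha2P(\mathcal E_t),\qquad P(\xi_i=-\sigma_*,\,\mathcal E_t)\le\frac\alpha8P(\mathcal E_t).$$

The event $\mathcal E$ is determined by the data, so we may change the estimator to output $\sigma_*$ there. This raises the overlap at site $i$ by at least

$$2\big[P(\text{output}=-\sigma_*,\,\mathcal E)-2P(\xi_i=-\sigma_*,\,\mathcal E)\big]\ge\frac{\alpha\pi_0}2-o(1),$$

uniformly in $i$. The modified estimator cannot exceed $M_B$, so (10) holds with $\delta=\alpha\pi_0/4$.

On a compact subset of $\{\Gamma>0\}$, the constants in the first two lines of (12) are uniform. Case 2 covers $|a-1|\le d_-/8$, and case 1 covers the rest uniformly. This completes the proof of Result 1.

## IV. The loss at weak coupling

We calculate $M_B-M$ in two settings, each with a small parameter $\varepsilon$.

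- **(A) Infinite range.** The pixels are independent with mean $\tanh x$, and the parity checks have $\lambda=\varepsilon^2$. We put $K^*_{ij}=Y_{ij}$.
- **(B) Lattice.** The source is the Ising model with coupling $\beta_s$ on a graph of fixed degree $z$, such as the periodic square lattice. There are no parity checks. We put $x=0$, $\varepsilon^2=z\beta_s^2$, and $K^*_{ij}=\beta_s$ on the edges.

In both settings the posterior has couplings $K^*$ and fields $L_i=y_i+x$. The decoder has couplings $K=aK^*$ and the same fields.

Let $L=x+s\xi+\sqrt s\,\zeta$, where $\xi=\pm1$ has mean $\tanh x$ and $\zeta$ is standard Gaussian. The magnetization of a free spin, and the density of $L$ at zero, are

$$f(L)=\frac L{\sqrt{L^2+\Gamma^2}}\tanh\frac{\sqrt{L^2+\Gamma^2}}T,\qquad w=\frac{e^{-s/2-x^2/2s}}{\sqrt{2\pi s}\,\cosh x}.$$

**Result 2.** *In both settings, for all $T\ge0$ and $\Gamma\ge0$,*

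$$M_B-M=w\,\varepsilon^2\;\mathbb E\big[(af(L)-\tanh L)^2\big]+o(\varepsilon^2).\tag{16}$$

*Here $N\to\infty$ is taken first, in the sense of the upper limit of the absolute error. The error is uniform for bounded $a$ and $x$.*

Isolate site $i$, with $b=L_i$ and $V=\sum_jK_{ij}Z_j$. The main task is to prove

$$\mathbb E\Big(\theta-\sum_jK_{ij}f(L_j)\Big)^2=o(\varepsilon^2).\tag{17}$$

**The other spins are almost free.** For $|t|\le1$, let $m_j(t)=\langle Z_j\rangle_{H'-tV}$. Isolate site $j$ in this system, with remaining Hamiltonian $H''$ and coupling operator $V_j$. Put

$$\eta_j=\max_\pm F(H''\mp V_j)-F(H'').$$

Convexity gives $\eta_j\ge|\langle V_j\rangle_{H''}|$. By (5), for every value $b$ of the field at $j$, the value of $F$ differs from $F(H'')+\varphi(\sqrt{b^2+\Gamma^2})$ by at most $\eta_j$. Moreover $\mathbb E\eta_j=O(\varepsilon)$. This follows from (8), conditioned on $\xi$, in (A), and from $\|V_j\|\le z|a|\beta_s$ in (B).

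Both functions of $b$ are convex. The second has derivative $f$, which is continuous except possibly at zero. The actual field is $L_j+tK_{ij}$, where $L_j$ has bounded density and $K_{ij}\to0$ in probability. Comparing difference quotients gives

$$\mathbb E\,(m_j(t)-f(L_j))^2=o(1),\tag{18}$$

uniformly in $j$ and $t$.

**The threshold when $(T,\Gamma)\ne(0,0)$.** We use a theorem of Manai and Warzel [14, Theorem 1.1], which rests on an inequality of Ding, Song and Sun [15]. Let $T,\Gamma>0$ and $\chi=\tanh(\Gamma/T)/\Gamma$. Suppose the largest and smallest eigenvalues of the coupling matrix differ by $\ell<1/\chi$. The theorem states that the Hessian of $F$ in the longitudinal fields is at most $\chi/(1-\chi\ell)$, for all values of those fields.

Put $\bar V=\sum_jK_{ij}m_j(0)$, $U=V-\bar V$ and $\eta=\chi\sum_jK_{ij}^2$. If $4\chi\|K\|\le1$, the theorem gives

$$0\le F(H'-oU)-F(H')\le o^2\eta\qquad\text{for all real }o.\tag{19}$$

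This passes to the limits $T=0$, where $\chi=1/\Gamma$, and $\Gamma=0$, where $\chi=1/T$. We claim that

$$|\theta-\bar V|\le C\eta,\tag{20}$$

with $C$ depending only on $T$ and $\Gamma$.

By (19), $|\Delta-\bar V|\le\eta$. Hence (7) gives $|\theta-\bar V|\le\Gamma+\eta$. This proves (20) if $\Gamma=0$ or if $\eta$ exceeds any fixed constant. It remains to treat $\Gamma>0$ and small $\eta$.

Set the field at $i$ to $b=-\theta$, so that $\langle Z_i\rangle=0$. With $u=\bar V-\theta$ and $G=-uZ_i-\Gamma X_i$, we have $H=G+H'-Z_iU$. The commutator of $H$ with the third Pauli matrix at $i$ has zero average, which gives

$$0=\Gamma\langle Z_i\rangle=u\langle X_i\rangle+\langle UX_i\rangle.\tag{21}$$

For any one-spin Hermitian $O$ with $\|O\|^2\le2$, Eqs. (5) and (19) imply

$$0\le F(G+H'-OU)-F(G)-F(H')\le2\eta.$$

Taking $O=Z_i$ and $O=Z_i\pm X_i$, convexity yields $|\langle UX_i\rangle|\le2\eta$. Comparing with the system in which the transverse field at $i$ is switched off yields

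$$\Gamma\langle X_i\rangle\ge\varphi\big(\sqrt{u^2+\Gamma^2}\big)-\varphi(u)-2\eta.$$

Since $|u|\le\Gamma+\eta$, the right side exceeds a positive constant for small $\eta$. Equation (21) now gives (20).

For small $\varepsilon$, the condition $4\chi\|K\|\le1$ always holds in (B). In (A), the standard bound on the norm of a Gaussian matrix shows that it fails with probability exponentially small in $N$. That event is negligible because $|\theta|\le\Gamma+\sum_j|K_{ij}|$. In both settings $\mathbb E\eta^2=O(\varepsilon^4)$.

Finally, (18) allows us to replace $m_j(0)$ by $f(L_j)$ in $\bar V$. In (B) we use the Cauchy–Schwarz inequality. In (A) we use that the $g_{ij}$ are independent of $\xi$, of the $L_j$ and of the $m_j(0)$. This proves (17).

**The threshold when $T=\Gamma=0$.** Here

$$\theta=\Delta=\frac12\int_{-1}^1\sum_jK_{ij}m_j(t)\,dt,$$

so (18) gives (17) directly in (B).

In (A), regard $\theta-\sum_jK_{ij}f(L_j)$ as a function of the row $(K_{ij})_j$. It is odd, with partial derivatives $[m_j(1)+m_j(-1)]/2-f(L_j)$ of modulus at most 2. Its mean over the $g_{ij}$ therefore has modulus at most $2|a|\lambda$. By the Gaussian Poincaré inequality and (18), its expected conditional variance is $o(\lambda)$. This proves (17) again.

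**From the threshold to the overlap.** Let $\theta_B$ be the threshold at the Nishimori point, and put $\Theta=\theta-\theta_B$. The posterior mean of $\xi_i$ is $\tanh(L_i+\theta_B)$. Given all data except $y_i$, the density $P(y)$ of $y_i$ is a mixture of two Gaussians, with means $\pm s$, variance $s$, and weights proportional to $e^{\pm(x+\theta_B)}$.

Whenever the two estimates disagree, the overlap loses twice the modulus of the posterior mean. The loss at site $i$ is thus exactly

$$2\,\mathbb E\int_0^\Theta P(-x-\theta_B-r)\tanh r\,dr.\tag{22}$$

The density in this integral is bounded and Lipschitz in $(\theta_B,r)$, and equals $w$ at $(0,0)$. So (22) equals $w\,\mathbb E\Theta^2$, with an error at most

$$C\,\mathbb E\big[\Theta^2\min(1,|\Theta|+|\theta_B|)\big].\tag{23}$$

Put $\Phi=af-\tanh$. By (17), applied to both thresholds, $\Theta$ differs by $o(\varepsilon)$ in $L^2$ from

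$$\Theta_0=\sum_jK^*_{ij}\Phi(L_j).$$

We have $\mathbb E\Theta_0^4=O(\varepsilon^4)$, and $\theta_B\to0$ in probability. Hence (23) is $o(\varepsilon^2)$.

It remains to check that $\mathbb E\Theta_0^2=\varepsilon^2\,\mathbb E\Phi(L)^2+o(\varepsilon^2)$. In (A) this follows from (2). In (B), the neighboring pixels become independent and unbiased as $\beta_s\to0$, and $\Phi$ is odd, so the cross terms are $o(\varepsilon^2)$. This proves Result 2.

**The ferromagnetic source of [5].** By the Gaussian transformation, this source is a mixture of sources of type (A). The field $x$ concentrates at $\pm\beta_sm_0$, where $m_0$ is the spontaneous magnetization. Replace the decoder's smoothing term by the uniform field $\beta_sm_0\,\mathrm{sgn}\sum_jy_j$.

With probability tending to one, this field equals $\beta_sm_0\,\mathrm{sgn}\,x$, which differs from $x$ by $o(1)$ as $N\to\infty$. Such a difference does not affect the proof above. The Bayes overlap lies between the overlap of this decoder at $(1,1,0)$ and that of a Bayes decoder told $x$, and these agree up to $o(\varepsilon^2)$. Thus (16) holds for this source too, with $x=\beta_sm_0$.

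## V. Comparison with the MAP estimate

Let $M_0$ be the overlap at $a=0$, where the couplings are ignored. By (16), the improvement they make possible is

$$M_B-M_0=w\varepsilon^2\,\mathbb E\tanh^2L+o(\varepsilon^2).$$

To leading order, a decoder achieves the fraction

$$R=1-\frac{\mathbb E(af(L)-\tanh L)^2}{\mathbb E\tanh^2L}\tag{24}$$

of this improvement. Considering $L\to\infty$ shows that $R=1$ only at the Nishimori point.

**A universal ground state achieves $R>0.9979$.** Take $T=0$ and $\Gamma=1$. Then

$$1-\frac{f(L)^2}{\tanh^2L}=\frac{1-L^2/\sinh^2L}{1+L^2}.$$

This is nonnegative. It is at most $1/6$, because $\sinh L/L\le e^{L^2/6}$ and

$$e^{-v/3}+\frac v6\ge\frac{1+\ln2}2>\frac56\qquad\text{for all real }v.$$

Hence $r_0\le f(L)/\tanh L\le1$, with $r_0=\sqrt{5/6}$. Choosing $a=2/(1+r_0)\approx1.046$, we obtain

$$R\ge1-\Big(\frac{1-r_0}{1+r_0}\Big)^2>0.9979\qquad\text{for every }s\text{ and }x.\tag{25}$$

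**A transverse field always improves on the MAP estimate.** At $T=0$, maximizing (24) over $a$ gives

$$R^*(\Gamma)=\frac{(\mathbb E[f(L)\tanh L])^2}{\mathbb Ef(L)^2\;\mathbb E\tanh^2L}.$$

The MAP estimate with optimally retuned couplings achieves $R^*(0)$. For an unbiased and very noisy image, meaning $x=0$ and $s\to0$, this tends to $2/\pi\approx0.64$, far below (25).

For general $s$ and $x$, as $\Gamma\to0$,

$$\mathbb Ef^2=1-\mathbb E\frac{\Gamma^2}{L^2+\Gamma^2}=1-\pi w\Gamma+o(\Gamma).$$

Since $|f-\mathrm{sgn}L|\le\min(1,\Gamma^2/L^2)$, we also have

$$\mathbb E[f\tanh L]=\mathbb E|\tanh L|+O(\Gamma^2\ln(1/\Gamma)).$$

Therefore

$$R^*(\Gamma)=R^*(0)\,[\,1+\pi w\Gamma+o(\Gamma)\,].\tag{26}$$

For every $s$ and $x$, some ground-state decoder with $\Gamma>0$ thus has strictly larger overlap than all MAP decoders with $a$ in any given bounded range, once $\varepsilon$ is small and $N$ is large.

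Equation (16) also calls for a correction to the overlap formula of [5]. That formula includes the Gaussian variable multiplying $\sqrt{S-Q}$ inside the sign function. At the Nishimori point, where $S=1$, it would give a first-order improvement proportional to $2\,\mathbb E\tanh^2L-1$ instead of $\mathbb E\tanh^2L$. Omitting that variable restores agreement.

## VI. Summary and discussion

In the infinite range model with parity checks, quantum fluctuation cannot replace thermal fluctuation exactly. Result 1 makes Inoue's inequality strict, with a gap that survives the thermodynamic limit. It holds for every source satisfying (1), at every noise level and down to zero temperature. It also excludes every classical choice of $(a,T)$ other than the Nishimori one.

The loss can nevertheless be very small. At weak coupling it is proportional to the mean square distance between $af$ and $\tanh$. With universal parameters, the quantum ground state gives up less than 0.21% of the possible improvement, while the retuned MAP estimate can give up more than a third.

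These results have three limitations. The constant $\delta$ in Result 1 comes from rare events and is not an estimate of the true loss. Result 2 is a leading-order statement, and for the ferromagnetic infinite range source it uses the mean-field form of the smoothing term; we have not proved that the quantum estimate beats the MAP estimate at strong coupling. Finally, both proofs use the Gaussian channel and do not cover the binary symmetric channel.

## References

[1] S. Geman and D. Geman, IEEE Trans. Pattern Anal. Mach. Intell. **6**, 721 (1984).

[2] J. Marroquin, S. Mitter and T. Poggio, J. Am. Stat. Assoc. **82**, 76 (1987).

[3] P. Ruján, Phys. Rev. Lett. **70**, 2968 (1993); H. Nishimori, J. Phys. Soc. Jpn. **62**, 2973 (1993).

[4] H. Nishimori and K. Y. M. Wong, Phys. Rev. E **60**, 132 (1999).

[5] J. Inoue, Phys. Rev. E **63**, 046114 (2001); arXiv:cond-mat/0006391.

[6] K. Tanaka and T. Horiguchi, IEICE Trans. **J80-A**, 2117 (1997).

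[7] Y. Otsubo, J. Inoue, K. Nagata and M. Okada, Phys. Rev. E **86**, 051138 (2012).

[8] Y. Otsubo, J. Inoue, K. Nagata and M. Okada, Phys. Rev. E **90**, 012126 (2014).

[9] K. Nishimura and H. Nishimori, Phys. Rev. A **96**, 042310 (2017); arXiv:1708.00236.

[10] F. Camilli, P. Contucci and E. Mingione, arXiv:2107.11689.

[11] A. Guionnet, J. Ko, F. Krzakala and L. Zdeborová, arXiv:2306.09283.

[12] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[13] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[14] C. Manai and S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.

[15] J. Ding, J. Song and R. Sun, *A new correlation inequality for Ising models with external fields*, arXiv:2107.09243.
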